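# A short proof of the Braden–Buchstaber theorem on a functional equation of addition type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braden and Buchstaber determined when a quotient of two $2\times2$ determinants, formed from functions of $x$ and of $y$, depends only on $x+y$. Their proof reduces the problem to a functional equation of Bruschi and Calogero and then quotes the general solution of that equation. We give a direct proof from four Taylor coefficients and one commutator. It treats the elliptic, trigonometric and rational solutions together, and it also gives Braden and Buchstaber's explicit formulas.

## 1. Introduction

### The theorem

The equation is
$$
\phi_1(x+y)=\frac{\phi_2(x)\phi_3(y)-\phi_3(x)\phi_2(y)}{\phi_4(x)\phi_5(y)-\phi_5(x)\phi_4(y)} .
$$
Write $\phi=\phi_1$, $u_1=(\phi_2,\phi_3)^T$, $u_2=(\phi_4,\phi_5)^T$, and put
$$
D_k(x,y)=\det\big(u_k(x),u_k(y)\big),\qquad W_k=\det(u_k,u_k').
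$$
The equation becomes
$$
\phi(x+y)=\frac{D_1(x,y)}{D_2(x,y)}. \tag{1}
$$

A *solution* is a triple $(\phi,u_1,u_2)$ satisfying (1), where $u_1,u_2$ are meromorphic on a disc $\Delta$, $\phi$ is meromorphic on $\Delta+\Delta$, and $D_1,D_2\not\equiv0$. Following [1], a point $x_0$ is *generic* if $u_1,u_2$ are regular at $x_0$, $\phi$ is regular at $2x_0$, and $W_1(x_0)W_2(x_0)\neq0$. The components of each $u_k$ are linearly independent, so $W_k\not\equiv0$. Hence all points outside a discrete set are generic.

The symmetry group $\mathcal G$ of [1] is generated by the swap $(\phi,u_1,u_2)\mapsto(1/\phi,u_2,u_1)$ and the maps
$$
(\phi,u_1,u_2)\mapsto\Big(\frac{\det U_1}{\det U_2}\,e^{(\lambda_1-\lambda_2)x}\phi,\ \ fe^{\lambda_1x}U_1u_1,\ \ fe^{\lambda_2x}U_2u_2\Big). \tag{2}
$$
Here $\lambda_k\in\mathbb C$, $U_k\in GL_2(\mathbb C)$, and $f\not\equiv0$ is meromorphic. We may also move any point $x_0$ to the origin by passing to $\phi(x+2x_0)$ and $u_k(x+x_0)$. Equivalence under $\mathcal G$ refers to germs at the origin.

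Let $\sigma,\zeta,\wp$ be the Weierstrass functions with invariants $g_2,g_3\in\mathbb C$, and let
$$
\Phi(x;\nu)=\frac{\sigma(\nu-x)}{\sigma(\nu)\sigma(x)}\,e^{\zeta(\nu)x}=\frac1x+O(x). \tag{3}
$$
As in [1], the degenerate case $g_2^3=27g_3^2$ is included, and in that case $\nu=\infty$ is allowed. Section 2 gives the degenerate functions explicitly.

**Theorem (Braden–Buchstaber).** *Take a solution of (1) and move a generic point to the origin. If $\phi$ is not an exponential $\gamma e^{\lambda x}$, the solution is $\mathcal G$-equivalent to*
$$
\phi=\frac{\Phi(x;\nu_1)}{\Phi(x;\nu_2)},\qquad u_k=\binom{\Phi(x;\nu_k)}{\Phi'(x;\nu_k)}\quad(k=1,2), \tag{4}
$$
*with the same $g_2,g_3$ for $k=1,2$. If $\phi$ is an exponential, the solution is $\mathcal G$-equivalent to a triple $(1,u,u)$.*

*Conversely, (4) is always a solution, and so is $(1,u,u)$ for any $u$ with linearly independent components.*

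In [1] the exponential case is treated as the case $\nu_1=\nu_2$ of (4). That describes $\phi$ correctly, but $u$ is then arbitrary, so the case must be listed separately. For example, take $u=(1,x^3)^T$. The ratio of its components remains a rational function of degree $3$ under $\mathcal G$ and translations, whereas $\Phi'/\Phi$ is either periodic or rational of degree at most $2$.

### Previous work

This is Theorem 1 of [1], where earlier unpublished versions by the same authors are also mentioned. The proof in [1] has two stages. The first, consisting of two lemmas, a corollary and an integration, reduces (1) to
$$
\alpha(x+y)=\alpha(x)\alpha(y)+\tau(x)\tau(y)\psi(x+y).
$$
The second quotes the general analytic solution of this equation from Bruschi and Calogero [2]. The fact that the solutions must be elliptic comes entirely from that citation.

Kawazumi and Shibukawa [3] later gave a 25-page treatment of all solutions of the Bruschi–Calogero equation that are meromorphic near the origin. Applications such as [4, 5] quote the theorem from [1]. I know of no proof simpler than the combination of [1] and [2].

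### What is new

The contribution is the proof in Section 3. It expands (1) in powers of $y$ and quotes no result on functional equations.

* The first two coefficients give $u_k=(A_k,A_k')^T$ and $\phi=A_1/A_2$. This replaces the first stage of [1].
* The next two say that $A_1$ and $A_2$ are joint eigenfunctions of the same two differential operators, of orders $2$ and $3$.
* The commutator of these operators has order at most $1$ and annihilates two independent functions, so it is zero. Its vanishing is the differential equation of $\wp$. This replaces the appeal to [2].

Section 4 proves the converse. Section 5 is not needed for the Theorem. It reads off the explicit formulas of [1, Theorem 2], and it gives the classification under $\mathcal G$ alone, without moving the origin.

The normalisation in Step 1 is adapted from [1]; our $A_k$ is their $1/\tilde\xi_k$. Turning a functional equation into differential equations by expansion is a standard method. Commuting operators of orders $2$ and $3$ are classical [6], and it is well known that $\Phi$ is their joint eigenfunction (see, for example, [7]). For the wider link between addition theorems and such eigenfunctions see [8]. The point here is that (1) supplies *two* joint eigenfunctions, which forces the operators to commute.

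## 2. Standard facts about $\wp$

Fix $g_2,g_3\in\mathbb C$ and let $E$ be the affine cubic $b^2=4a^3-g_2a-g_3$. For any constants $a,b$ put
$$
w_{a,b}=\frac{\wp'+b}{2(\wp-a)} .
$$

**(W1)** *$\wp$ is the only meromorphic germ $P=x^{-2}+\cdots$ with $P'^2=4P^3-g_2P-g_3$.*

Indeed, $z=P^{-1/2}=x+\cdots$ solves the regular initial value problem $z'=(1-g_2z^4/4-g_3z^6/4)^{1/2}$, $z(0)=0$.

**(W2)** *The points of $E$ are the pairs $(a,b)=(\wp(\nu),\wp'(\nu))$, and for such a pair $\Phi'(x;\nu)/\Phi(x;\nu)=w_{a,b}(x)$.*

For $g_2^3\ne27g_3^2$ these are the uniformisation of $E$ and the textbook addition formula [9, Chapters XX–XXI]
$$
\zeta(x-\nu)-\zeta(x)+\zeta(\nu)=\frac12\,\frac{\wp'(x)+\wp'(\nu)}{\wp(x)-\wp(\nu)} .
$$

In the degenerate case, $g_2=\frac43\kappa^4$ and $g_3=-\frac8{27}\kappa^6$ for some $\kappa$. Put $r(x)=\kappa\coth\kappa x$, read as $1/x$ if $\kappa=0$, and put $m=r(\nu)$. Then
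$$
\wp=r^2-\tfrac23\kappa^2,\qquad \Phi=(r-m)e^{mx},\qquad (a,b)=\big(m^2-\tfrac23\kappa^2,\ 2m(\kappa^2-m^2)\big).
$$
The value $\nu=\infty$ means $m=\pm\kappa$, and gives $\Phi=\kappa/\sinh\kappa x$. As $m$ runs over $\mathbb C$, the point $(a,b)$ covers $E$. Since $r'=\kappa^2-r^2$, both $\Phi'/\Phi$ and $w_{a,b}$ equal $(\kappa^2-r^2+rm-m^2)/(r-m)$.

**(W3)** *For any $a,b$, the function $w=w_{a,b}$ satisfies $w'+w^2=2\wp+a$ if and only if $(a,b)\in E$.*

Indeed, using $\wp'^2=4\wp^3-g_2\wp-g_3$ and $2\wp''=12\wp^2-g_2$,
$$
\begin{aligned}
4(\wp-a)^2\,(w'+w^2-2\wp-a)&=b^2-\wp'^2+2\wp''(\wp-a)-4(2\wp+a)(\wp-a)^2\\
&=b^2-(4a^3-g_2a-g_3).
\end{aligned}
$$

## 3. Proof of the classification

Let the origin be generic. In every expansion in $y$, the point $x\ne0$ is small and fixed.

### Step 1. The first two coefficients

Multiplying $u_k$ by $e^{\lambda_kx}$ multiplies $W_k$ by $e^{2\lambda_kx}$. So by (2) we may arrange that $W_k'(0)=\det(u_k(0),u_k''(0))=0$. Next choose $U_k$ so that $u_k(0)=(0,-1)^T$ and $u_k'(0)=(1,0)^T$. Then $u_k=(s_k,t_k)^T$ with
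$$
s_k=x+O(x^3),\qquad t_k=-1+O(x^2).
$$
Since $t_k/s_k=-1/x+O(x)$, there is a meromorphic germ $A_k=1/x+O(x)$ with $A_k'/A_k=t_k/s_k$. Thus
$$
u_k=h_k\binom{A_k}{A_k'},\qquad h_k=\frac{s_k}{A_k}=x^2+\cdots,
$$
and
$$
D_k(x,y)=-s_k(x)-y\,t_k(x)+O(y^2)=-h_k(x)A_k(x+y)+O(y^2). \tag{5}
$$
By (1) and (5), the function $\rho=\phi A_2/A_1$ satisfies
$$
\rho(x+y)=\frac{h_1(x)}{h_2(x)}+O(y^2).
$$
So $\rho=h_1/h_2$ and $\rho'=0$. Letting $x\to0$ gives $\rho=1$. Dividing both vectors by $h_1=h_2$, we obtain
$$
\phi=\frac{A_1}{A_2},\qquad u_k=\binom{A_k}{A_k'},\qquad A_k=\frac1x+O(x). \tag{6}
$$

Now $\phi=1+O(x^2)$, so $\phi$ is an exponential exactly when $A_1=A_2$. In that case the solution has the form $(1,u,u)$. The group $\mathcal G$ preserves the property that $\phi$ is an exponential, so that case is finished. From now on $A_1/A_2$ is not constant.

### Step 2. The next two coefficients

For a germ $A=\frac1x-\frac a2x+\frac c6x^2+O(x^3)$ define
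$$
H_A(x,y)=\frac{A(x)A'(y)-A'(x)A(y)}{A(x+y)} .
$$
By (6), equation (1) says that $H_{A_1}=H_{A_2}$.

Expanding $A(y)$, $A'(y)$ and $A(x+y)$ in $y$ gives
$$
A(x+y)\big(H_A+y^{-2}\big)=\tfrac12(A''-aA)+\tfrac y6\,(A'''+3aA'+2cA)+O(y^2),
$$
where the functions on the right are evaluated at $x$. Hence
$$
H_A=-y^{-2}+P(x)+S(x)\,y+O(y^2),
$$
where the meromorphic germs $P$ and $S$ are determined by
$$
A''-aA=2PA, \tag{7}
$$
$$
A'''+3aA'+2cA=6PA'+6SA. \tag{8}
$$
Since $H_{A_1}=H_{A_2}$, the functions $P$ and $S$ are the same for $A_1$ and $A_2$. Only the constants $a$ and $c$ depend on $k$.

### Step 3. The commutator

Put $\partial=d/dx$ and
$$
L=\partial^2-2P,\qquad M=2\partial^3-6P\partial-3(P'+S).
$$
Equation (7) says $LA=aA$. Adding three times the derivative of (7) to (8) gives $MA=-cA$. Therefore $[L,M]A=0$. By the Leibniz rule,
$$
\begin{aligned}
{[\partial^2,M]}&=-12P'\partial^2-(12P''+6S')\partial-3P'''-3S'',\\
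{[-2P,M]}&=\phantom{-}12P'\partial^2+12P''\partial+4P'''-12PP'.
\end{aligned}
$$
So $[L,M]A=0$ reads
$$
6S'\,\frac{A'}{A}=P'''-12PP'-3S''. \tag{9}
$$
This holds for both $A_1$ and $A_2$, and $A_1'/A_1\not\equiv A_2'/A_2$. Hence
$$
S'=0,\qquad P'''=12PP'. \tag{10}
$$

### Step 4. Integration

Integrating (10) gives $P''=6P^2-g_2/2$, and then $P'^2=4P^3-g_2P-g_3$, for some constants $g_2,g_3$. By (7), $P=x^{-2}+\cdots$. So $P=\wp$ by (W1).

Let $A$ be $A_1$ or $A_2$. Subtracting the derivative of (7) from (8) gives
$$
2(\wp-a)A'=(\wp'+b)A,
$$
where $b=c-3S$ is a constant. Thus $A'/A=w_{a,b}$. Equation (7) now says $w_{a,b}'+w_{a,b}^2=2\wp+a$, so $(a,b)\in E$ by (W3).

By (W2), $A$ has the same logarithmic derivative as some $\Phi(\,\cdot\,;\nu)$. Both have residue $1$ at the origin, so they are equal. Hence (6) is (4). ∎

## 4. The converse

The triple $(1,u,u)$ clearly satisfies (1). For (4) it suffices to prove the known addition formula
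$$
N(x,y):=\Phi(x)\Phi'(y)-\Phi'(x)\Phi(y)=\Phi(x+y)\big(\wp(x)-\wp(y)\big), \tag{11}
$$
where $\Phi=\Phi(\,\cdot\,;\nu)$. The following check includes the degenerate cases.

Let $w=\Phi'/\Phi=w_{a,b}$ and $\delta=\partial_x-\partial_y$. Plain letters denote values at $x$, and a tilde denotes values at $y$. By (W2) and (W3), $\Phi''=(2\wp+a)\Phi$. Therefore
$$
\frac{\delta N}{N}=\frac{2(w\tilde w-\wp-\tilde\wp-a)}{\tilde w-w}.
$$
We have $\wp'+b=2w(\wp-a)$. Since $(a,b)\in E$, we also have $w(\wp'-b)=2(\wp^2+a\wp+a^2)-g_2/2$. Hence
$$
\begin{aligned}
(\tilde w-w)(\wp'+\tilde\wp')&=\tilde w(\wp'+b)-w(\tilde\wp'+b)+\tilde w(\tilde\wp'-b)-w(\wp'-b)\\
&=2(\wp-\tilde\wp)(w\tilde w-\wp-\tilde\wp-a).
\end{aligned}
$$
So $\delta N/N=\delta(\wp-\tilde\wp)/(\wp-\tilde\wp)$, and $N/(\wp-\tilde\wp)$ depends only on $x+y$. Its limit as $y\to0$ is $\Phi(x)$. This proves (11) and completes the proof of the Theorem. ∎

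## 5. Two complements

### 5.1. The explicit formulas

Let $x_0$ be a generic point of a solution with $\phi$ not an exponential, and write $\Phi_k=\Phi(x;\nu_k)$. Step 1 applied (2) with $f=1/h_1=1/h_2$ and
$$
\lambda_k=-\frac{W_k'(x_0)}{2W_k(x_0)},\qquad U_k^{-1}=\big(u_k'(x_0)+\lambda_ku_k(x_0),\ -u_k(x_0)\big),
$$
the matrix being given by its columns. Undoing this transformation gives
$$
\phi(x+2x_0)=\phi(2x_0)\,e^{(\lambda_2-\lambda_1)x}\,\frac{\Phi_1}{\Phi_2},\qquad
u_k(x+x_0)=\frac{e^{-\lambda_kx}}{f(x)}\,U_k^{-1}\binom{\Phi_k}{\Phi_k'} .
$$
Taking the determinant of the second formula with $u_k(x_0)$ gives, for either $k$,
$$
f(x)=\frac{e^{-\lambda_kx}}{\Phi_k}\cdot\frac{\det\big(u_k'(x_0),u_k(x_0)\big)}{\det\big(u_k(x+x_0),u_k(x_0)\big)} .
$$
By (5), the determinants of the original solution satisfy
$$
\partial_y\log D_k(x+x_0,y+x_0)\big|_{y=0}=\frac{\Phi_k'}{\Phi_k}-\lambda_k=\zeta(\nu_k)-\zeta(x)-\zeta(\nu_k-x)-\lambda_k ,
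$$
where the last expression is read as a limit if $\nu_k=\infty$. Write this function as $-1/x-\lambda_k+\sum_{l\ge0}F_l\,x^{l+1}/(l+1)!$. From $\wp=x^{-2}+g_2x^2/20+O(x^4)$ we get
$$
w_{a,b}=-\frac1x-ax+\frac b2x^2+\Big(\frac{g_2}{10}-a^2\Big)x^3+O(x^4).
$$
Comparing coefficients and using $(a,b)\in E$ gives
$$
F_0=-\wp(\nu_k),\qquad F_1=\wp'(\nu_k),\qquad g_2=\tfrac53(F_2+6F_0^2),\qquad g_3=6F_0^3-F_1^2+\tfrac53F_0F_2 .
$$
These are all the assertions of [1, Theorem 2].

### 5.2. The classification without translation

The group $\mathcal G$ contains no translations, although the proof in [1], like ours, moves a generic point to the origin. The same argument classifies solutions at the given origin.

**Proposition.** *Let $(\phi,u_1,u_2)$ be a solution meromorphic near $0$, with $\phi$ not an exponential. If $\phi(0)\ne0,\infty$, the solution is $\mathcal G$-equivalent to (4). Otherwise it is $\mathcal G$-equivalent to*
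$$
\phi=\Phi(x;\nu),\qquad u_1=\binom{\Phi(x;\nu)}{\Phi'(x;\nu)},\qquad u_2=\binom{\wp(x)}{1}. \tag{12}
$$

By (11), the triple (12) is a solution. It is the one obtained in [1] as the limit $\nu_2\to0$.

*Proof.* Write $u_k=x^{n_k}(v_k+O(x))$ with $v_k\ne0$. The components of $u_k$ are independent, so $\det(v_k,u_k(y))\not\equiv0$. Hence for small $y\neq0$ the function $D_k(\,\cdot\,,y)$ has order $n_k$ at $0$, and (1) gives $n_1=n_2$. After dividing by $x^{n_1}$, both vectors are regular and nonzero at $0$.

Letting $y\to x$ in (1) gives $\phi(2x)=W_1(x)/W_2(x)$. So if $W_1(0)W_2(0)\ne0$, the origin is generic and the Theorem gives (4).

Otherwise, after a swap if necessary, $W_2(0)=0$. Then $u_2'(0)$ is a multiple of $u_2(0)$, and by (2) we may arrange that
$$
u_2=\binom{s_2}{t_2}=\binom{0}{-1}+O(x^2),\qquad\text{so that}\qquad D_2=-s_2(x)+O(y^2).
$$
If also $W_1(0)=0$, the same normalisation of $u_1$ would give $\phi'=0$, which is excluded. So we may normalise $u_1=h\,(A,A')^T$ as in Step 1. By (5),
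$$
(\phi/A)(x+y)=h(x)/s_2(x)+O(y^2).
$$
Thus $\phi/A=h/s_2$ is a constant, which we make $1$ by rescaling $s_2$. After dividing both vectors by $h$, we have $u_2=(1,-B)^T$ for some germ $B$, and (1) reads
$$
H_A(x,y)=B(x)-B(y).
$$
Therefore $P-B$ and $S$ are constant. Identity (9), which holds for every germ $A=1/x+O(x)$, now gives (10). Step 4 gives $P=\wp$ and $A=\Phi(\,\cdot\,;\nu)$. A matrix of determinant $1$ takes $(1,-B)^T$ to $(\wp,1)^T$, and we reach (12).

Finally, $\mathcal G$ preserves the condition $\phi(0)\ne0,\infty$. This condition holds for (4) and fails for (12), so it decides which form occurs. ∎
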